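\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\pa{\partial}
\def\om{\omega}
\def\curl{\mathop{\rm curl}\nolimits}

\begin{document}

\noindent{\bf\Large On the determination of an electromagnetic field}

\noindent{\bf\Large from particle counts at fixed energy}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Uniform parallel beams of classical charged particles of one energy
cross a static electromagnetic field $(V,B)$, and a screen records only where the particles
arrive. We prove that these radiographs, taken in all directions, determine both $V$ and $B$
whenever they are bounded, that is, free of caustics. The Newton equation, relativistic or not,
is treated exactly in any dimension $n\ge2$, and all deflections smaller than a right angle are
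allowed. We obtain a Lipschitz stability estimate, reconstruct the field by maximizing a concave
functional, and show that uniqueness can fail for unbounded radiographs. We also prove a
uniqueness theorem for counts between pairs of points on the boundary of a convex domain.
\vskip 1cm

\section{Introduction}

\noindent 1.1 {\it The Newton equation.}
A particle of unit mass and unit charge in a static electromagnetic field in $\R^n$, $n\ge2$,
moves according to
\begin{equation}\label{1.1}
\dot p=-\nabla V(x)+B(x)\dot x .
\end{equation}
Here $B=\curl A$ is the antisymmetric matrix with entries $B_{ik}=\pa_iA_k-\pa_kA_i$. In the
nonrelativistic case $p=\dot x$, and $E=|p|^2/2+V(x)$ is conserved. In the relativistic case,
with speed of light $1$, we have $p=\dot x(1-|\dot x|^2)^{-1/2}$, and
$E=(1+|p|^2)^{1/2}+V(x)$ is conserved. At energy $E$ one has $|p|=r(x)$, where, respectively,
\begin{equation}\label{1.2}
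r=\sqrt{2(E-V)}\qquad\textrm{or}\qquad r=\sqrt{(E-V)^2-1}.
\end{equation}
Throughout the paper $E$ is fixed and known, and $E>\sup V$, respectively $E>1+\sup V$. Thus
$r$ is positive and determines $V$. With the arc length $s$ as parameter, both versions of
\eqref{1.1} become the same system on $\R^n\times\S^{n-1}$:
\begin{equation}\label{1.3}
{dx\over ds}=\theta,\qquad
{d\theta\over ds}={1\over r}\big(\nabla r-(\nabla r\cdot\theta)\theta+B\theta\big).
\end{equation}

Except in our discussion of boundary counts, we assume that
\begin{equation}\label{1.4}
V\in C^2_0(D,\R),\qquad A\in C^2_0(D,\R^n),\qquad D=\{|x|<\rho\}.
\end{equation}
For $n\ge3$, every closed magnetic field of class $C^2$ with compact support in $D$ has such a
potential $A$. We write $r_0$ for the constant value of $r$ outside $D$.
\vskip 4mm

\noindent 1.2 {\it Radiographs.}
Fix $d>\rho$. For $\om\in\S^{n-1}$ and $b\in\om^\perp$, the {\it ray} $(\om,b)$ is the solution
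of \eqref{1.3} with $x(0)=b-\rho\om$ and $\theta(0)=\om$. The hyperplane $x\cdot\om=d$ is the
{\it screen}. We assume that the field turns no particle back:
\begin{equation}\label{1.5}
\textrm{every ray }(\om,b)\textrm{ reaches its screen, and }\theta\cdot\om>0
\textrm{ along it.}
\end{equation}
For $-\rho\le z\le d$ the ray then meets the hyperplane $x\cdot\om=z$ at one point, which we
write as $Y(z,\om,b)+z\om$ with $Y\in\om^\perp$. The {\it radiograph} in the direction $\om$ is
the measure $I_\om$ on $\om^\perp$ defined by
\begin{equation}\label{1.6}
\int\varphi\,dI_\om=\int_{\om^\perp}\varphi(Y(d,\om,b))\,db,\qquad \varphi\in C_0(\om^\perp).
\end{equation}
It gives the number of particles received by each part of the screen. Their starting points,
final velocities and times of flight are not recorded. We call $I_\om$ {\it bounded} if it has
a bounded density, which is then also denoted by $I_\om$.
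\vskip 2mm

{\bf Remark 1.1.} Let $k=\sup\,(|\nabla r|+|B|)/r$, where $|B|$ is the operator norm. If
$2\rho k<1$, then \eqref{1.5} holds. Indeed, the angle $\vartheta$ between $\theta$ and $\om$
is $k$-Lipschitz in $s$, and $dz=\cos\vartheta\,ds$. Hence $\sin\vartheta$ is $k$-Lipschitz in
$z$, and it stays below $2\rho k$ because the field vanishes for $z\ge\rho$. For a given field,
the right-hand side of the second equation in \eqref{1.3} tends to $0$ in $C^1$ as
$E\to\infty$. So for large $E$ condition \eqref{1.5} holds, $Y(d,\om,\cdot)$ is $C^1$-close to
the identity, and all radiographs are bounded.
\vskip 4mm

\noindent 1.3 {\it Boundary counts.}
Let $G\subset\R^n$ be a bounded convex domain whose boundary is of class $C^2$ and has positive
principal curvatures, and let $N$ be its outward unit normal. Let $V\in C^2(\bar G)$, and let
$B=\curl A$ with $A$ and $B$ of class $C^1$ on $\bar G$. Particles of energy $E$ are sent
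into $G$ with the equilibrium flux
\begin{equation}\label{1.7}
d\lambda=r(\zeta)^{n-1}|\theta\cdot N(\zeta)|\,d\theta\,d\zeta,\qquad
\zeta\in\pa G,\quad \theta\cdot N(\zeta)<0 .
\end{equation}
For large $E$ each of them leaves $G$ at some point $\zeta'\in\pa G$. The {\it boundary count}
is the image $\mu$ of $\lambda$ under $(\zeta,\theta)\mapsto(\zeta,\zeta')$. Thus
$\mu(\Gamma\times\Gamma')$ is the flux which enters through $\Gamma$ and leaves through
$\Gamma'$.
\vskip 4mm

\noindent 1.4 {\it The inverse problems.}
Our main subject is the following problem.
$$
\textbf{Problem 1}:\ \textrm{ recover }V\textrm{ and }B\textrm{ from the radiographs }
I_\om,\ \om\in\S^{n-1},\textrm{ at one energy.}
$$
When two fields are compared, the objects attached to them carry an index $j=1,2$.
\vskip 2mm

{\bf Theorem 1.1.} {\it Let $(V_1,B_1)$ and $(V_2,B_2)$ satisfy \eqref{1.4} and \eqref{1.5}.
Suppose that, for every $\om\in\S^{n-1}$, the radiograph $I^1_\om$ is bounded and
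$I^1_\om=I^2_\om$. Then $V_1=V_2$ and $B_1=B_2$.}
\vskip 2mm

Put $\Delta_\om=\{y\in\om^\perp:\ |y|<\rho\}$. For a ball $U$, let $H^{-1}(U)$ be the dual of
$H^1_0(U)$, the latter being normed by $\|\nabla\varphi\|_{L^2(U)}$.
\vskip 2mm

{\bf Theorem 1.2.} {\it Let $\Lambda\ge1$, and let two fields satisfy \eqref{1.4} and
\eqref{1.5}. Suppose that for both of them $\|V\|_{C^2}+\|A\|_{C^2}\le\Lambda$,
$r\ge\Lambda^{-1}$, $\theta\cdot\om\ge\Lambda^{-1}$ along all rays, and $I_\om\le\Lambda$ for
all $\om$. Then
\begin{equation}\label{1.8}
\|V_1-V_2\|_{L^2(D)}+\|B_1-B_2\|_{H^{-1}(D)}\le
C\Big(\int_{\S^{n-1}}\|I^1_\om-I^2_\om\|^2_{H^{-1}(\Delta_\om)}\,d\om\Big)^{1/2},
\end{equation}
where $C$ depends only on $n$, $\rho$, $d$, $E$ and $\Lambda$.}
\vskip 2mm

Both theorems are deduced from the identity of Theorem 3.1. In Theorem 3.2 we obtain the field
by maximizing an explicit concave functional over a convex set. This procedure also applies to
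noisy data, for example to finitely many impacts on each screen.
\vskip 2mm

{\bf Remark 1.2.} Theorem 1.1 contains no hypothesis on focal points or on the crossing of rays
inside the field. Such hypotheses are replaced by the boundedness of the radiographs, which can
be read from the data. Boundedness cannot be omitted; see Proposition 3.1.
\vskip 2mm

We also consider the boundary version of Problem 1.
$$
\textbf{Problem 2}:\ \textrm{ recover }V\textrm{ and }B\textrm{ in }G
\textrm{ from the boundary count }\mu\textrm{ at one energy.}
$$

{\bf Theorem 1.3.} {\it For every $\Lambda>0$ there is $E(\Lambda,G)$ with the following
property. Let two fields be as in Subsection {\rm 1.3}, with $\|V_j\|_{C^2}\le\Lambda$ and
$\|B_j\|_{C^1}\le\Lambda$. If $\mu_1=\mu_2$ at some energy $E>E(\Lambda,G)$, then $V_1=V_2$ and
$B_1=B_2$ on $\bar G$.}
\vskip 4mm

\noindent 1.5 {\it Historical remarks.}
The measures \eqref{1.6} are the fluence images of proton radiography, for parallel beams; see
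[KRPRP] and the survey [Sc]. These images are usually analysed in the approximation of small
deflections, where the force is integrated along straight lines. The map from the beam to the
screen is then a gradient. In the absence of caustics it is found from a Monge--Amp\`ere
equation, as shown by Graziani, Tzeferacos, Lamb and Li [GTLL] and by Bott et al.\ [Bo]. This
gives line integrals of the field, to which linear tomography can be applied [Sp]. For the exact
equation \eqref{1.1} that map need not be a gradient, and this argument does not apply. To our
knowledge, uniqueness in Problem 1 for the exact equation was open.

The exact theory at fixed energy has used richer data: the action, or the velocities at the
ends of each trajectory. Mukhometov [M], Mukhometov and Romanov [MR], Beylkin [Be], and
Bernstein and Gerver [BG] proved that boundary distances determine a simple isotropic metric.
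Gerver and Nadirashvili [GN] and Novikov [N] applied this to the Newton equation. Magnetic
fields were included by Jollivet [J] and by Dairbekov, Paternain, Stefanov and Uhlmann [DPSU].
A recent extension to Finsler metrics is due to Lam and Zhou [LZ]. For $n=2$ the boundary count
is the mixed second derivative of the action, and its equivalence with the boundary distance is
classical when $B=0$; see [GM]. For $n\ge3$ it gives only the determinant of the matrix of mixed
second derivatives. The interest of Theorem 1.3 lies in the latter case.

The right-hand side of our identity \eqref{3.3} is the nonnegative expression of Mukhometov
type which occurs in these works; for the magnetic case see [J, Lemma 3.1]. We derive it by
averaging the action of one field over the trajectories of the other, as Katok [K] and Croke
[C] did for conformal metrics; see also [DPSU]. Our contribution is to write the other side as
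the difference of the actions integrated against the difference of the radiographs. It then
vanishes when the radiographs agree, although the actions have not been measured. The
variational principle of Theorem 3.2 is related to Kantorovich duality and to Beurling's
criterion for extremal metrics.
\vskip 4mm

\noindent 1.6 {\it Structure of the paper.}
Section 2 describes the beams whose radiographs are bounded. Section 3 states the integral
identity, the reconstruction theorem and the result of non-uniqueness. Section 4 contains the
proofs of Theorems 1.1, 1.2, 3.1, 3.2 and of Lemma 3.1. The propositions of Section 2 are proved
in Section 5, and Proposition 3.1 in Section 6. Theorem 1.3 is proved in Section 7.

\section{Properties of the radiographs}

\noindent 2.1 {\it Absence of caustics.}
In Sections 2--5 all fields satisfy \eqref{1.4} and \eqref{1.5}. The flow of \eqref{1.3} is of
class $C^1$, and the rays are transversal to the hyperplanes $x\cdot\om=z$. Hence $Y$ and
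$\pa_zY$ are of class $C^1$. Moreover $Y(z,\om,b)=b$ for $|b|\ge\rho$. We put
$$
M(z,\om,b)=\pa_bY(z,\om,b).
$$

{\bf Proposition 2.1.} {\it Suppose that $I_\om$ is bounded. Then $\det M(z,\om,b)>0$ for all
$b\in\om^\perp$ and $z\in[-\rho,d]$. For each such $z$, the map $Y(z,\om,\cdot)$ is a $C^1$
diffeomorphism of $\om^\perp$ which sends $\Delta_\om$ onto itself.}
\vskip 2mm

We call a field {\it regular} if all its radiographs are bounded. For a regular field,
\begin{equation}\label{2.1}
I_\om(Y(d,\om,b))={1\over\det M(d,\om,b)}.
\end{equation}
\vskip 2mm

\noindent 2.2 {\it The reduced action of a beam.}
Consider a regular field. By Proposition 2.1, each point $x$ of the slab
$-\rho\le x\cdot\om\le d$ lies on exactly one ray $(\om,b)$. Let $\Theta(\om,x)$ be the unit
tangent of this ray at $x$, and let
$$
W(\om,x)=\int(r+A\cdot\theta)\,ds
$$
be its reduced action, taken from the point $b-\rho\om$ to $x$. By the inverse function
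theorem, $\Theta$ and $W$ are of class $C^1$ in $(\om,x)$. We write $\int_{(\om,b)}$ for
integration along the ray from $b-\rho\om$ to the screen.
\vskip 2mm

{\bf Proposition 2.2.} {\it For a regular field,
\begin{equation}\label{2.2}
\nabla_xW(\om,x)=r(x)\Theta(\om,x)+A(x).
\end{equation}
Furthermore, if $F$ is a bounded Borel function on $\R^n\times\S^{n-1}$ which vanishes for
$x\notin D$, then
\begin{equation}\label{2.3}
r_0^{n-1}\int_{\S^{n-1}}\int_{\Delta_\om}\int_{(\om,b)}F(x,\theta)\,ds\,db\,d\om
=\int_D\int_{\S^{n-1}}F(x,\theta)\,r(x)^{n-1}d\theta\,dx .
\end{equation}}

Formula \eqref{2.2} is the classical formula for the gradient of the action, and \eqref{2.3} is
a form of Santal\'o's formula. Propositions 2.1 and 2.2 are proved in Section 5.

\section{The inverse radiographic problem}

\noindent 3.1 {\it Notation.}
We put
$$
\gamma=|\S^{n-1}|\,r_0^{1-n},\qquad
Z_\om=\{y+z\om:\ y\in\Delta_\om,\ -\rho<z<d\}.
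$$
The cylinder $Z_\om$ contains $D$. For a regular field it is filled by the rays with
$b\in\Delta_\om$, and on it
\begin{equation}\label{3.1}
ds\,db=m(\om,x)\,dx,\qquad m={1\over(\Theta\cdot\om)\det M}.
\end{equation}
The function $m$ is continuous, and it is bounded above and below by positive constants. For a
function $u(\om,x)$ and a family of measures $I=(I_\om)$ we write
$$
\langle u,I\rangle=\int_{\S^{n-1}}\int_{\Delta_\om}u(\om,y+d\om)\,dI_\om(y)\,d\om .
$$
(In the argument of $u$, the symbol $d\om$ is the vector $\om$ multiplied by the number $d$.)

A triple $(u,\tilde r,\tilde A)$ is {\it admissible} if the following conditions hold:

(i) $\tilde r:\R^n\to[0,\infty[$ and $\tilde A:\R^n\to\R^n$ are bounded Borel functions, equal
to $r_0$ and to $0$ outside $D$;

(ii) $u(\om,x)$ is a Borel function of $\om\in\S^{n-1}$ and $x\in\bar Z_\om$, is Lipschitz in
$x$, and vanishes for $x\cdot\om=-\rho$;

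(iii) for each $\om$ one has $|\nabla_xu-\tilde A|\le\tilde r$ almost everywhere in $Z_\om$.

\noindent The admissible triples form a convex set which does not depend on the unknown field.
By \eqref{2.2}, this set contains the triple $(W,r,A)$ of every regular field.
\vskip 4mm

\noindent 3.2 {\it The integral identity.}
\vskip 2mm

{\bf Lemma 3.1.} {\it For a regular field and an admissible triple $(u,\tilde r,\tilde A)$,
\begin{equation}\label{3.2}
\langle u-W,I\rangle=\gamma\int_D(\tilde r-r)\,r^{n-1}dx
-\int_{\S^{n-1}}\int_{Z_\om}(\tilde r-\Theta\cdot q)\,m\,dx\,d\om,
\end{equation}
where $q=\nabla_xu-\tilde A$.}
\vskip 2mm

{\bf Theorem 3.1.} {\it Any two regular fields satisfy
\begin{equation}\label{3.3}
\begin{split}
\langle W_1-W_2,I^1-I^2\rangle={}&\gamma\int_D(r_1-r_2)(r_1^{n-1}-r_2^{n-1})\,dx\\
&+{1\over2}\int_{\S^{n-1}}\int_{Z_\om}|\Theta_1-\Theta_2|^2(r_2m_1+r_1m_2)\,dx\,d\om .
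\end{split}
\end{equation}}
\vskip 2mm

\noindent 3.3 {\it Reconstruction.}
On the set of admissible triples consider the concave functional
\begin{equation}\label{3.4}
{\cal J}_I(u,\tilde r,\tilde A)=\langle u,I\rangle-{\gamma\over n}\int_D\tilde r^{\,n}dx .
\end{equation}
Let ${\cal C}_K$ be the convex set of admissible triples with $\tilde r\le K$ and
$|\tilde A|\le K$. For two measures $\nu,\nu'$ on $\Delta_\om$ with the same finite mass, let
${\rm dist}(\nu,\nu')$ be the supremum of $\int\varphi\,d(\nu-\nu')$ over all $1$-Lipschitz
functions $\varphi$.
\vskip 2mm

{\bf Theorem 3.2.} {\it Let $I$ be the family of radiographs of a regular field.

{\rm (a)} The triple $(W,r,A)$ maximizes ${\cal J}_I$. Every maximizer satisfies
$\tilde r=r$ almost everywhere, and $\curl\tilde A=B$ in $D$ in the sense of distributions.

{\rm (b)} Suppose that $r\le K$ and $|A|\le K$. Let $(\hat I_\om)$ be a measurable family of
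positive measures on the discs $\Delta_\om$, with $\hat I_\om(\Delta_\om)=I_\om(\Delta_\om)$
and $\int{\rm dist}(\hat I_\om,I_\om|_{\Delta_\om})\,d\om\le\delta$. If
$(u,\tilde r,\tilde A)\in{\cal C}_K$ and
${\cal J}_{\hat I}(u,\tilde r,\tilde A)\ge\sup_{{\cal C}_K}{\cal J}_{\hat I}-\delta$, then
\begin{equation}\label{3.5}
\|\tilde r-r\|^2_{L^2(D)}+\|\curl\tilde A-B\|^2_{H^{-1}(D)}\le C\delta,
\end{equation}
where $C$ depends only on $n$, $K$, $\inf r$ and $\inf m$.}
\vskip 2mm

By concavity, every local maximizer of ${\cal J}_I$ is a global one. The competitors
$(\tilde r,\tilde A)$ need not be continuous, and nothing is assumed about their trajectories.
\vskip 4mm

\noindent 3.4 {\it Radiographs with caustics.}
\vskip 2mm

{\bf Proposition 3.1.} {\it Fix $n$, $\rho$ and $E$. For every sufficiently large $d$ there are
two different radial potentials $V_1,V_2\in C_0^\infty(D)$ such that the fields $(V_j,0)$
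satisfy \eqref{1.5} and $I^1_\om=I^2_\om$ for all $\om$.}

\section{Proof of Theorems 1.1, 1.2, 3.1, 3.2 and Lemma 3.1}

We first deduce the four theorems from Lemma 3.1 and Propositions 2.1, 2.2.

\begin{proof}[Proof of Theorem 3.1]
Apply Lemma 3.1 to the first field and the triple $(W_2,r_2,A_2)$. By \eqref{2.2} we have
$q=r_2\Theta_2$, so that $r_2-\Theta_1\cdot q={1\over2}r_2|\Theta_1-\Theta_2|^2$. Therefore
$$
\langle W_1-W_2,I^1\rangle=\gamma\int_D(r_1-r_2)r_1^{n-1}dx
+{1\over2}\int_{\S^{n-1}}\int_{Z_\om}|\Theta_1-\Theta_2|^2r_2m_1\,dx\,d\om .
$$
Exchange the two fields and add the two equalities.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Both fields are regular, and the left-hand side of \eqref{3.3} is zero. The two integrands on
the right are continuous and nonnegative. Hence $r_1=r_2$, that is $V_1=V_2$, and
$\Theta_1=\Theta_2$ in every $Z_\om$. Fix $\om$. By \eqref{2.2},
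$A_1-A_2=\nabla_x(W_1-W_2)$ in $Z_\om\supset D$. Taking the curl gives $B_1=B_2$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
The positive constants $c$, $C$, $\eta$ below depend only on $n,\rho,d,E,\Lambda$. Write
\eqref{1.3} with $z=x\cdot\om$ as the independent variable. The first derivatives of its
right-hand side are bounded by $C$ on the set $\theta\cdot\om\ge\Lambda^{-1}$. Gronwall's lemma,
applied to the variational equation along each ray, gives
\begin{equation}\label{4.1}
|M_j|+|\pa_zM_j|\le C .
\end{equation}
In particular $m_j\ge c$. Let $\delta$ be the square root on the right-hand side of
\eqref{1.8}, and put
$$
{\cal E}=\int_D(r_1-r_2)^2dx+\int_{\S^{n-1}}\int_{Z_\om}|\Theta_1-\Theta_2|^2dx\,d\om .
$$
Let $U_\om(y)$ be the value of $W_1-W_2$ at the point of the screen which projects to
$y\in\om^\perp$. This is a $C^1$ function which vanishes for $|y|\ge\rho$, so it belongs to
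$H^1_0(\Delta_\om)$. Since
$(r_1-r_2)(r_1^{n-1}-r_2^{n-1})\ge\Lambda^{2-n}(r_1-r_2)^2$, identity \eqref{3.3} gives
\begin{equation}\label{4.2}
c\,{\cal E}\le\delta\,\Big(\int_{\S^{n-1}}\|\nabla U_\om\|^2_{L^2(\Delta_\om)}d\om\Big)^{1/2}.
\end{equation}

We now bound the last integral by $C{\cal E}$. By \eqref{2.1},
$\det M_j(d,\om,b)\ge\Lambda^{-1}$. By \eqref{4.1} there is $\eta\in\,]0,d-\rho[$ such that
$\det M_j\ge(2\Lambda)^{-1}$ for $d-\eta\le z\le d$. Fix $\om$, and let
$v_j(z,y)\in\om^\perp$ be the slope of the ray through $y+z\om$, that is,
$v_j(z,Y_j)=\pa_zY_j$. In the layer $d-\eta\le z\le d$ we have
$$
|\pa_yv_j|=|(\pa_zM_j)M_j^{-1}|\le C .
$$
The rays are straight in this layer, so $\pa_zv_j+(v_j\cdot\nabla_y)v_j=0$ there. The difference
$w=v_1-v_2$ is of class $C^1$, vanishes for $|y|\ge\rho$, and satisfies
$\pa_zw+(v_1\cdot\nabla_y)w+(w\cdot\nabla_y)v_2=0$. Hence
$$
{d\over dz}\int|w|^2dy=\int\big(({\rm div}_yv_1)|w|^2-2w\cdot(w\cdot\nabla_y)v_2\big)dy
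\le C\int|w|^2dy,
$$
and consequently
$$
\int|w(d,y)|^2dy\le C\int_{d-\eta}^d\int|w(z,y)|^2dy\,dz .
$$
We have $\Theta_j=(v_j+\om)(1+|v_j|^2)^{-1/2}$ and $\Theta_j\cdot\om\ge\Lambda^{-1}$, so
$c|w|\le|\Theta_1-\Theta_2|\le C|w|$. On the screen, \eqref{2.2} gives
$|\nabla U_\om|\le r_0|\Theta_1-\Theta_2|$. It follows that
$$
\|\nabla U_\om\|^2_{L^2(\Delta_\om)}\le C\int_{Z_\om}|\Theta_1-\Theta_2|^2dx .
$$
Together with \eqref{4.2} this yields ${\cal E}\le C\delta^2$.

By \eqref{1.2}, $|V_1-V_2|\le C|r_1-r_2|$. By \eqref{2.2}, for every $\om$ we have
$B_1-B_2=-\curl(r_1\Theta_1-r_2\Theta_2)$ in $D$, so that
$$
\|B_1-B_2\|^2_{H^{-1}(D)}\le C\int_D|r_1\Theta_1-r_2\Theta_2|^2dx .
$$
The mean of the right-hand side over $\om$ is at most $C{\cal E}$. This proves \eqref{1.8}.
\end{proof}

\begin{proof}[Proof of Theorem 3.2]
For an admissible triple put ${\cal G}={\cal J}_I(W,r,A)-{\cal J}_I(u,\tilde r,\tilde A)$.
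By Lemma 3.1,
$$
{\cal G}=\gamma\int_D\int_{r(x)}^{\tilde r(x)}\big(t^{n-1}-r(x)^{n-1}\big)dt\,dx
+\int_{\S^{n-1}}\int_{Z_\om}(\tilde r-\Theta\cdot q)\,m\,dx\,d\om .
$$
The integral in $t$ is at least ${1\over2}r^{n-2}(\tilde r-r)^2$. Choose $K$ with $r\le K$ and
$\tilde r\le K$. Since $|q|\le\tilde r$, we have $\tilde r-\Theta\cdot q\ge0$ and
$$
|\tilde r\Theta-q|^2\le2\tilde r\,(\tilde r-\Theta\cdot q)\le2K(\tilde r-\Theta\cdot q).
$$
By \eqref{2.2},
$$
\tilde A-A=\nabla_x(u-W)+(r-\tilde r)\Theta+(\tilde r\Theta-q).
$$
Take the curl in $D$, estimate its squared $H^{-1}$ norm by the squared $L^2$ norms of the last
two terms, and average over $\om$. We obtain
\begin{equation}\label{4.3}
\|\tilde r-r\|^2_{L^2(D)}+\|\curl\tilde A-B\|^2_{H^{-1}(D)}\le C{\cal G},
\end{equation}
with $C>0$ depending only on $n$, $K$, $\inf r$ and $\inf m$. This proves (a).

The cylinder $Z_\om$ is convex, so for a triple in ${\cal C}_K$ the function $u$ is
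$2K$-Lipschitz in $x$. Thus $|{\cal J}_{\hat I}-{\cal J}_I|\le2K\delta$ on ${\cal C}_K$. Since
$(W,r,A)\in{\cal C}_K$, the triple in (b) satisfies ${\cal G}\le(4K+1)\delta$. Now \eqref{3.5}
follows from \eqref{4.3}.
\end{proof}

\begin{proof}[Proof of Lemma 3.1]
Fix $\om$. The map $(z,b)\mapsto Y(z,\om,b)+z\om$ is a $C^1$ diffeomorphism. Hence, for almost
every $b\in\Delta_\om$, the Lipschitz function $u(\om,\cdot)$ is differentiable at almost every
point of the ray $(\om,b)$. Both $u$ and $W$ vanish at the initial point of such a ray. So the
value of $u-W$ at its end point on the screen is
\begin{equation}\label{4.4}
\begin{split}
&\int_{(\om,b)}(\theta\cdot\nabla_xu-r-A\cdot\theta)\,ds\\
&\qquad=\int_{(\om,b)}\big(\tilde r-r+(\tilde A-A)\cdot\theta\big)ds
-\int_{(\om,b)}(\tilde r-\theta\cdot q)\,ds .
\end{split}
\end{equation}
Integrate over $b\in\Delta_\om$ and $\om\in\S^{n-1}$. By \eqref{1.6} and Proposition 2.1, the
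left-hand side gives $\langle u-W,I\rangle$. The first integrand on the right is a function of
$(x,\theta)$ alone and vanishes for $x\notin D$, so \eqref{2.3} applies to it. Since
$\int_{\S^{n-1}}\theta\,d\theta=0$, it contributes $\gamma\int_D(\tilde r-r)r^{n-1}dx$. By
\eqref{3.1}, the last term of \eqref{4.4} gives the last term of \eqref{3.2}.
\end{proof}

\section{Proof of Propositions 2.1 and 2.2}

\noindent 5.1 {\it The rays as extremals.}
Fix $\om$ and omit it from the notation. A prime denotes $\pa_z$. For $y,v\in\om^\perp$ put
$$
L(z,y,v)=r(y+z\om)\sqrt{1+|v|^2}+A(y+z\om)\cdot(v+\om).
$$
The function $L$ is of class $C^2$, and $L_{vv}$ is positive definite. For $z$ near $-\rho$ it
equals $r_0\sqrt{1+|v|^2}$. System \eqref{1.3} can be written as
$d(r\theta)/ds=\nabla r+B\theta$, which is the Euler--Lagrange equation of
$\int(r+A\cdot\theta)\,ds$ (Maupertuis's principle). Hence $y=Y(z,b)$ satisfies
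\begin{equation}\label{5.1}
(L_v)'=L_y,\qquad Y(-\rho,b)=b,\qquad L_v|_{z=-\rho}=0 .
\end{equation}
Differentiate \eqref{5.1} in $b$. For every $a\in\om^\perp$, the function $\xi(z)=M(z,b)a$
solves
\begin{equation}\label{5.2}
\psi=L_{vv}\xi'+L_{vy}\xi,\qquad \psi'=L_{yv}\xi'+L_{yy}\xi,\qquad
\xi(-\rho)=a,\quad\psi(-\rho)=0,
\end{equation}
where the coefficients are evaluated along the ray. Since $L_{vv}$ is invertible, \eqref{5.2}
is a Cauchy problem for a linear first order system in $(\xi,\psi)$ with continuous
coefficients. Its solution is therefore unique.
\vskip 4mm

\noindent 5.2 {\it Proof of Proposition {\rm 2.1}.}
Suppose that $\det M(d,b_0)=0$ for some $b_0$. Then $Y(d,\cdot)$ sends the closed ball of centre
$b_0$ and radius $\varepsilon$ onto a set of Lebesgue measure $o(\varepsilon^{n-1})$. The
$I_\om$-measure of this set is at least the volume of the ball, which contradicts the
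boundedness of $I_\om$. Thus
\begin{equation}\label{5.3}
\det M(d,b)\ne0\quad\textrm{for all }b .
\end{equation}

To pass from the screen to the whole slab we use Jacobi's second variation argument. Let
$\cal H$ be the space of all $\xi\in H^1([-\rho,d],\om^\perp)$ with $\xi(d)=0$, and put
$$
Q_b(\xi)=\int_{-\rho}^d\big(L_{vv}\xi'\cdot\xi'+2L_{vy}\xi\cdot\xi'+L_{yy}\xi\cdot\xi\big)dz,
\qquad
\sigma(b)=\inf_{\xi\in{\cal H},\ \|\xi\|_{L^2}=1}Q_b(\xi).
$$
The coefficients are continuous in $(z,b)$, and locally uniformly in $b$ we have
$Q_b(\xi)\ge c\|\xi\|^2_{H^1}-C\|\xi\|^2_{L^2}$ with $c>0$. Hence the infimum is attained, and
$\sigma$ is continuous.

Suppose that $\sigma(b)=0$. A minimizer $\xi$ then lies in the kernel of $Q_b$. It solves
\eqref{5.2} with $a=\xi(-\rho)$, the equality $\psi(-\rho)=0$ being the natural boundary
condition. By uniqueness $\xi=Ma$ with $a\ne0$, and $\xi(d)=0$ contradicts \eqref{5.3}. So
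$\sigma$ has no zeros. For $|b|\ge\rho$ we have $Q_b(\xi)=r_0\int|\xi'|^2dz$, and so
$\sigma(b)>0$. Since $\om^\perp$ is connected, $\sigma>0$ everywhere.

Now suppose that $M(z_0,b)a=0$ with $a\ne0$ and $-\rho<z_0\le d$. Let $\xi=Ma$ on
$[-\rho,z_0]$ and $\xi=0$ on $[z_0,d]$. This is a nonzero element of $\cal H$. By \eqref{5.2},
$Q_b(\xi)=[\psi\cdot\xi]_{-\rho}^{z_0}=0$, which contradicts $\sigma(b)>0$. As $M(-\rho,b)$ is
the identity, we conclude that $\det M>0$ for all $z$ and $b$.

Thus $Y(z,\cdot)$ is a local diffeomorphism of $\om^\perp$ which is the identity outside
$\Delta_\om$. It is proper, hence a covering map, and hence a diffeomorphism because
$\om^\perp$ is simply connected. It fixes the complement of $\Delta_\om$ pointwise, so it sends
$\Delta_\om$ onto itself. \hfill$\Box$
\vskip 4mm

\noindent 5.3 {\it Proof of Proposition {\rm 2.2}.}
Put $h(z,b)=W(\om,Y(z,b)+z\om)$. This is the integral of $L$ along the ray over $[-\rho,z]$.
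Hence $\pa_zh=L$, and by \eqref{5.1} we have $\pa_bh\cdot a=L_v\cdot Ma$. Since $M$ is
invertible, it follows that $\nabla_yW=L_v$ and $\om\cdot\nabla_xW=L-Y'\cdot L_v$. With
$\Theta=(Y'+\om)(1+|Y'|^2)^{-1/2}$, these are the components of $r\Theta+A$ in $\om^\perp$ and
along $\om$. This proves \eqref{2.2}.

The flow of \eqref{1.3} preserves the measure $r^{n-1}dx\,d\theta$. Indeed,
${\rm div}_x(r^{n-1}\theta)=(n-1)r^{n-2}\nabla r\cdot\theta$, while on the sphere the vector
field $\nabla r-(\nabla r\cdot\theta)\theta+B\theta$ has divergence
$-(n-1)\nabla r\cdot\theta$.

Let $\Psi(s,\om,b)$ be the point $(x,\theta)$ of the ray $(\om,b)$ with parameter $s\in\R$. For
$s\le0$ it equals $(b+(s-\rho)\om,\om)$, and $\Psi$ intertwines the translations in $s$ with the
flow. Hence $\Psi$ is an injective local $C^1$ diffeomorphism, and it carries
$r_0^{n-1}ds\,db\,d\om$ to the restriction of $r^{n-1}dx\,d\theta$ to its image. A ray meets $D$
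only if $b\in\Delta_\om$, and only between its initial point and the screen.

To obtain \eqref{2.3} it remains to show that the image of $\Psi$ contains $D\times\S^{n-1}$.
Fix $x\in D$. The map $\om\mapsto\Theta(\om,x)$ of $\S^{n-1}$ to itself is continuous, and
$\Theta(\om,x)\cdot\om>0$. It is therefore homotopic to the identity, and so it is onto.
\hfill$\Box$

\section{Proof of Proposition 3.1}

\noindent 6.1 {\it Two radial maps with the same image measure.}
Choose a smooth function $f_1:\,]0,\infty[\,\to\,]0,\infty[$ such that $f_1(t)=t$ outside a
compact subset of $]0,\rho[$, and such that
$$
f_1(t_+)=f_1(t_-),\qquad f_1'(t_+)>0>f_1'(t_-)
$$
for two points $t_\pm\in\,]0,\rho[$. On a small open interval $J$ containing $f_1(t_\pm)$ there
are two inverse branches $\beta_\pm$ of $f_1$, with disjoint ranges in $]0,\rho[$. Take a
nonzero function $\varphi\in C_0^\infty(J)$ which is small in $C^1$, and define
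$\tilde\beta_\pm$ by
$$
\tilde\beta_\pm^{\,n-1}=\beta_\pm^{\,n-1}+\varphi .
$$
Then $\tilde\beta_\pm$ is a diffeomorphism of $J$ onto $\beta_\pm(J)$. Let $f_2$ be its inverse
on $\beta_\pm(J)$, and let $f_2=f_1$ elsewhere. The function $f_2$ is smooth and differs from
$f_1$. One branch increases and the other decreases, so
$$
|(\tilde\beta_+^{\,n-1})'|+|(\tilde\beta_-^{\,n-1})'|
=|(\beta_+^{\,n-1})'|+|(\beta_-^{\,n-1})'| .
$$
Hence the measure $t^{n-2}dt$ has the same image under $f_1$ and under $f_2$. Consequently the
Lebesgue measure of $\om^\perp$ has the same image under the two maps
$b\mapsto f_j(|b|)\,b/|b|$.
\vskip 4mm

\noindent 6.2 {\it Realization by potentials.}
Let $f$ be $f_1$ or $f_2$. For large $d$, the equation
\begin{equation}\label{6.1}
f(t)\cos\chi(t)-d\sin\chi(t)=t
\end{equation}
has a smooth solution $\chi$ which vanishes wherever $f(t)=t$ and is $O(1/d)$ in every $C^l$
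norm. Following Firsov [F], put
$$
g(\tau)={1\over\pi}\int_\tau^\infty{\chi(t)\,dt\over\sqrt{t^2-\tau^2}},\qquad\tau\ge0 .
$$
This is a smooth function of $\tau^2$. It vanishes for $\tau\ge\rho'$, for some $\rho'<\rho$,
and it is $O(1/d)$ in every $C^l$ norm. For large $d$ the formulas
$$
|x|=\tau e^{g(\tau)},\qquad r(x)=r_0e^{-g(\tau)}
$$
therefore define a smooth radial function $r$. By \eqref{1.2} they define a potential
$V\in C^\infty_0(D)$, which satisfies \eqref{1.5} by Remark 1.1.

Consider a ray with $|b|=t>0$. It stays in the plane spanned by $\om$ and $b$, and its angular
momentum is $r_0t$. Since $|x|\,r(x)=r_0\tau$, the polar angle swept by the complete trajectory
is
$$
2t\int_t^\infty{\tau^{-1}+g'(\tau)\over\sqrt{\tau^2-t^2}}\,d\tau=\pi-\chi(t).
$$
The last equality follows from Fubini's theorem and the formulas
$$
g'(\tau)={1\over\pi\tau}\int_\tau^\infty{\beta\chi'(\beta)\,d\beta\over\sqrt{\beta^2-\tau^2}},
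\qquad
\int_t^\beta{d\tau\over\tau\sqrt{(\tau^2-t^2)(\beta^2-\tau^2)}}={\pi\over2t\beta}.
$$
So the ray leaves $D$ in the direction $\om\cos\chi(t)+(b/t)\sin\chi(t)$. In the coordinates
$x=y\,b/t+z\om$, conservation of angular momentum shows that its outgoing line is
$y\cos\chi(t)-z\sin\chi(t)=t$. By \eqref{6.1}, $Y(d,\om,b)=f(|b|)\,b/|b|$.

The potentials obtained from $f_1$ and $f_2$ are different, because their rays are different.
By Subsection 6.1 they have the same radiographs. \hfill$\Box$

\section{The case of boundary counts}

\noindent 7.1 {\it Trajectories at large energy.}
We use the following results of Jollivet [J, Properties (2.1), (2.2), Proposition 3.1, and
Section 7 for the nonrelativistic case]. There is $E(\Lambda,G)$ such that, for every field as in
Theorem 1.3 and every $E>E(\Lambda,G)$, the following statements hold.

(a) Every trajectory of energy $E$ in $G$ reaches $\pa G$ in finite time in both directions,
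and it meets $\pa G$ transversally.

(b) For distinct points $\zeta,x\in\bar G$ there is exactly one trajectory of energy $E$ from
$\zeta$ to $x$. We denote its unit tangent at $x$ by $\Theta(\zeta,x)$.

(c) The reduced action $S(\zeta,x)=\int(r+A\cdot\theta)\,ds$ of this trajectory, extended by $0$
to the diagonal, is continuous on $\bar G\times\bar G$. It is of class $C^2$ off the diagonal,
and
\begin{equation}\label{7.1}
\nabla_xS(\zeta,x)=r(x)\Theta(\zeta,x)+A(x).
\end{equation}

The measure \eqref{1.7} is the flux of the invariant measure $r^{n-1}dx\,d\theta$ through the
incoming boundary. Together with (a) this gives Santal\'o's formula
\begin{equation}\label{7.2}
\int\Big(\int F\,ds\Big)d\lambda=\int_G\int_{\S^{n-1}}F\,r^{n-1}d\theta\,dx
\end{equation}
for $F\in C(\bar G\times\S^{n-1})$. The inner integral on the left is taken along the trajectory
from its entry to its exit.
\vskip 4mm

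\noindent 7.2 {\it Proof of Theorem {\rm 1.3}.}
Consider a trajectory of the first field which enters at $\zeta$ and leaves at $\zeta'$.
Integrating \eqref{7.1} for the second field along it, we get
\begin{equation*}
\begin{split}
(S_1-S_2)(\zeta,\zeta')={}&\int\big(r_1-r_2+(A_1-A_2)\cdot\theta\big)ds\\
&+{1\over2}\int r_2(x)\,|\Theta_1(\zeta,x)-\Theta_2(\zeta,x)|^2ds .
\end{split}
\end{equation*}
Integrate this equality with respect to $\lambda_1$, and let $R_1\ge0$ be the integral of the
last term. By \eqref{7.2},
$$
\int(S_1-S_2)\,d\mu_1=|\S^{n-1}|\int_G(r_1-r_2)\,r_1^{n-1}dx+R_1 .
$$
Exchanging the fields and adding, we obtain
$$
\int(S_1-S_2)\,d(\mu_1-\mu_2)
=|\S^{n-1}|\int_G(r_1-r_2)(r_1^{n-1}-r_2^{n-1})\,dx+R_1+R_2 .
$$
If $\mu_1=\mu_2$, all three terms on the right vanish. Hence $r_1=r_2$ and $V_1=V_2$. Moreover
$\Theta_1=\Theta_2$ along $\lambda_1$-almost every trajectory, and by continuity along all of
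them. By (a) and (b), $\Theta_1=\Theta_2$ on $\pa G\times G$. Fix $\zeta\in\pa G$. Then
\eqref{7.1} gives $A_1-A_2=\nabla_x(S_1-S_2)(\zeta,\cdot)$ in $G$, and so $B_1=B_2$ on $\bar G$.
\hfill$\Box$

\begin{thebibliography}{KRPRP}

\bibitem[BG]{BG} I. N. Bernstein, M. L. Gerver, A condition for distinguishing metrics from
hodographs, {\it Comput. Seismology} {\bf 13}, 50--73 (1980) (Russian).

\bibitem[Be]{Be} G. Beylkin, Stability and uniqueness of the solution of the inverse kinematic
problem of seismology in higher dimensions, {\it J. Soviet Math.} {\bf 21}, 251--254 (1983).

\bibitem[Bo]{Bo} A. F. A. Bott et al., Proton imaging of stochastic magnetic fields,
arXiv:1708.01738.

\bibitem[C]{C} C. B. Croke, Rigidity and the distance between boundary points,
{\it J. Differential Geom.} {\bf 33}, 445--464 (1991).

\bibitem[DPSU]{DPSU} N. S. Dairbekov, G. P. Paternain, P. Stefanov, G. Uhlmann, The boundary
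rigidity problem in the presence of a magnetic field, {\it Adv. Math.} {\bf 216}, 535--609
(2007).

\bibitem[F]{F} O. B. Firsov, Determination of the forces acting between atoms from the
differential cross-section of elastic scattering, {\it Zh. Eksp. Teor. Fiz.} {\bf 24}, 279--283
(1953) (Russian).

\bibitem[GN]{GN} M. L. Gerver, N. S. Nadirashvili, Inverse problem of mechanics at high
energies, {\it Comput. Seismology} {\bf 15}, 118--125 (1983) (Russian).

\bibitem[GTLL]{GTLL} C. Graziani, P. Tzeferacos, D. Q. Lamb, C. Li, Inferring morphology and
strength of magnetic fields from proton radiographs, arXiv:1603.08617.

\bibitem[GM]{GM} C. Guillarmou, M. Mazzucchelli, Marked boundary rigidity for surfaces,
arXiv:1602.02946.

\bibitem[J]{J} A. Jollivet, On inverse problems in electromagnetic field in classical mechanics
at fixed energy, {\it J. Geom. Anal.} {\bf 17}, 275--319 (2007).

\bibitem[K]{K} A. Katok, Four applications of conformal equivalence to geometry and dynamics,
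{\it Ergodic Theory Dynam. Systems} {\bf 8}$^*$, 139--152 (1988).

\bibitem[KRPRP]{KRPRP} N. L. Kugland, D. D. Ryutov, C. Plechaty, J. S. Ross, H.-S. Park,
Relation between electric and magnetic field structures and their proton-beam images,
{\it Rev. Sci. Instrum.} {\bf 83}, 101301 (2012).

\bibitem[LZ]{LZ} K. Lam, H. Zhou, Conformal boundary rigidity for simple Finsler metrics,
arXiv:2609.09527.

\bibitem[M]{M} R. G. Mukhometov, The reconstruction problem of a two-dimensional Riemannian
metric, and integral geometry, {\it Dokl. Akad. Nauk SSSR} {\bf 232}, 32--35 (1977) (Russian).

\bibitem[MR]{MR} R. G. Mukhometov, V. G. Romanov, On the problem of determining an isotropic
Riemannian metric in $n$-dimensional space, {\it Soviet Math. Dokl.} {\bf 19}, 1330--1333
(1978).

\bibitem[N]{N} R. G. Novikov, Small angle scattering and X-ray transform in classical mechanics,
{\it Ark. Mat.} {\bf 37}, 141--169 (1999).

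\bibitem[Sc]{Sc} D. B. Schaeffer et al., Proton imaging of high-energy-density laboratory
plasmas, arXiv:2212.08252.

\bibitem[Sp]{Sp} B. T. Spiers et al., Methods for extremely sparse-angle proton tomography,
arXiv:2103.11266.

\end{thebibliography}

\end{document}
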